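# Improving the Recourse Bound of Online Matching for Partly Predictable Arrivals

Claude

*Autonomous unpublished manuscript*

**Abstract**—In online matching with replacements, $n$ clients arrive one at a time and must stay matched to servers, with as few reassignments as possible. The shortest augmenting path (SAP) algorithm makes $O(n\log n)$ replacements in a uniformly random order and $O(n\log^2 n)$ in an adversarial order. This paper bounds the recourse for every distribution of the order. Let $\Gamma$ be the expected number of arrivals that an observer can guess correctly. We prove that SAP makes $O(n\log n\,\log(2+\Gamma/\log n))$ replacements in expectation on every instance in which all clients can be served, also under a matroid constraint. Hence the conjectured $O(n\log n)$ bound holds once adversarial arrival times receive exponential noise whose scale is a $1/\log n$ fraction of the horizon. The proof averages a parametric supermodular potential over a random half of the waiting clients. It remains valid in the malicious setting, where an adversary resets the matching before each arrival, and there we prove a matching lower bound for every $\Gamma$. We also give a deterministic $O(n\log n\log(1+B))$ bound for clients that arrive in $B$ batches.

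## I. Introduction

Suppose that $n$ clients arrive one at a time, each accepting some subset of a fixed set of servers, and that a server can hold only one client. Every client has to be served from the moment it arrives, which may force earlier clients to move. The total number of these moves, or *replacements*, is the *recourse*. The problem of keeping it small was introduced in [1], and it has applications in hashing, scheduling and content delivery [2]. The natural algorithm, SAP, serves each new client along a shortest augmenting path.

The recourse can be $\Omega(n\log n)$ [1]. It is shown in [2] that SAP attains this order when the clients arrive in a uniformly random order, and it is conjectured there that the same holds for every order. For arbitrary orders, the $O(n^{3/2})$ bound of [3] was improved to $O(n\log^2 n)$ by Bernstein, Holm and Rotenberg [4]. Their result was extended to matroid constraints in [5]. These last two analyses also apply in the *malicious setting* of [6], where an adversary may replace the matching before each arrival. Baligács et al. [7] recently proved that the worst-case recourse in that setting is $\Theta(n\log^2 n)$.

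The known results thus cover two extremes, a uniform order and a fully adversarial one. This leaves the question of how much randomness is needed to save the second logarithm. The same question has been studied for secretary problems [8] and, through smoothed adversaries, for online learning and discrepancy [9]. For matching with replacements, the argument of [2] degrades linearly with the bias of the order. If a client can be $\log n$ times more likely to come next than under the uniform order, that argument already gives nothing better than $O(n\log^2 n)$.

### A. Contributions

We measure the predictability of a random order by its *guessing number* $\Gamma$. This is the expected score of the best player who names the next client before every arrival, as in card guessing with complete feedback [10]. It ranges from about $\ln n$ for the uniform order to $n$ for a fixed order.

Our main result (Theorem III.7) is that, for every feasible instance and every distribution of the order, SAP has expected recourse
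$$O\!\left(n\log n\cdot\log\Big(2+\frac{\Gamma}{\log n}\Big)\right).$$
The bound holds under an arbitrary matroid constraint and in the malicious setting. Its two endpoints are the bound of [2] and the bound of [4], [5]. It is $O(n\log n\log\log n)$ for polylogarithmic $\Gamma$, and $o(n\log^2 n)$ whenever $\Gamma=n^{o(1)}$.

In the malicious setting the bound is optimal for every $\Gamma$ (Theorem III.8 and Corollary IV.1). In particular, the recourse against $\sigma$-smooth malicious adversaries is $\Theta(n\log n\log(2/\sigma))$. The lower bound adapts the high-girth construction of [7]. We also derive bounds for noisy arrival times, for Mallows and Plackett–Luce orders, and for adversarial batches.

The proof starts from a version of the expansion lemma of [4], [5]. That lemma loses a factor $\log n$ because it grows a set from a single client. We apply it to all clients with long paths at once, and we average the resulting potential over random sets of waiting clients. Supermodularity then shows that all but very few of these clients raise the potential by a constant. An adversary can profit from the exceptions only by making one of them arrive next, and $\Gamma$ limits how often it can do so.

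We do not settle the conjecture of [2] for adversarial orders in the standard setting. Our lower bound uses the malicious adversary.

### B. Organization

Section II gives the model and the facts that we need about the principal partition. Section III proves the upper bound and states the lower bound. Section IV applies them to several arrival models, and Section V treats batches. Two proofs are deferred to the appendices.

## II. System Model

Let $C$ be a set of $n\ge2$ clients. Let $E$ be the ground set of a matroid with rank function $\rho$ and closure operator $\operatorname{cl}$. Client $c$ accepts the elements of a set $P_c\subseteq E$. An *assignment* of $A\subseteq C$ is an injective map $\mu:A\to E$ such that $\mu(c)\in P_c$ for all $c\in A$ and $\mu(A)$ is independent. In the *bipartite case* every subset of $E$ is independent, so the elements are servers and an assignment is a matching.

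The function
$$f(X)=\rho\Big(\bigcup_{c\in X}P_c\Big),\qquad X\subseteq C,$$
is submodular. As in [2], we assume that the instance is *feasible*, meaning that $C$ has an assignment. Then $f(X)\ge|X|$ for all $X$. Section V removes this assumption for batches.

Logarithms are to base 2, and $H_n=\sum_{r\le n}1/r\le2\log n$. We write $A+c$ and $A-c$ for $A\cup\{c\}$ and $A\setminus\{c\}$.

### A. Recourse Problem

A *state* $(A,\mu)$ consists of the set $A$ of arrived clients and an assignment $\mu$ of $A$. The other clients are *waiting*. In step $t=1,\dots,n$, a waiting client $c_t$ arrives and the algorithm must produce an assignment of $A+c_t$. It pays one replacement for each client of $A$ whose element changes. The recourse $R$ is the total payment.

In the *malicious setting*, an adversary may replace $\mu$ by any other assignment of $A$ before each step, at no cost. The *standard setting* is the case where it never does.

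For $e\in\operatorname{cl}(\mu(A))$, let $\operatorname{supp}(e)$ be the unique minimal subset of $\mu(A)$ that spans $e$. A set $J\subseteq\mu(A)$ spans $e$ exactly when it contains $\operatorname{supp}(e)$. In the bipartite case, $\operatorname{supp}(e)=\{e\}$.

An *augmenting path* of length $\ell$ from a client $v_\ell$ is a sequence $(v_\ell,e_\ell,\dots,v_0,e_0)$ such that:

- $v_0,\dots,v_{\ell-1}\in A$, and $e_i\in P_{v_i}$ for all $i$;
- $e_i\in\operatorname{cl}(\mu(A))$ and $\mu(v_{i-1})\in\operatorname{supp}(e_i)$ for $i\ge1$;
- $e_0\notin\operatorname{cl}(\mu(A))$.

SAP takes any shortest such path from $c_t$ and gives $e_i$ to $v_i$ for every $i$. This costs $\ell$ replacements.

The order may be random and may depend on what has happened so far. Let $(\mathcal F_t)$ be a filtration such that $\mathcal F_{t-1}$ determines the first $t-1$ steps and the state on which step $t$ starts.

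**Definition II.1 (guessing number).** Put
$$q_t=\max_{c\in C}\Pr[c_t=c\mid\mathcal F_{t-1}],\qquad \Gamma=\mathbb E\sum_{t=1}^n q_t .$$

Since $1/(n-t+1)\le q_t\le1$, we have $H_n\le\Gamma\le n$. The uniform order has $\Gamma=H_n$.

### B. Existing Results

*1) Known bounds.* In the bipartite case with a uniformly random order, SAP has expected recourse $O(n\log n)$, and some instances require $\Omega(n\log n)$ [2]. The lower bound carries over to every algorithm in the malicious setting, because the adversary can hand the algorithm the matchings that SAP would hold. Apart from this lower bound and the basic facts of matroid theory, our proofs are self-contained.

*2) Principal partition.* For a parameter $\varepsilon>0$, define
$$g_\varepsilon(X)=(1+\varepsilon)|X|-f(X),\qquad \Phi_\varepsilon(A)=\max_{X\subseteq A}g_\varepsilon(X).$$
As $\varepsilon$ varies, the maximizers are nested and give the principal partition of $f$ on $A$ [11]. In the bipartite case this is the decomposition by balanced server loads used in [4]. We need the dependence of $\Phi_\varepsilon$ on $A$, which is a standard fact about parametric optimization on lattices [12].

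**Lemma II.2.** *The function $\Phi_\varepsilon$ is nondecreasing and supermodular on $2^C$, and $0\le\Phi_\varepsilon\le\varepsilon n$.*

*Proof.* Monotonicity is clear. The range follows from $g_\varepsilon(\emptyset)=0$ and $f(X)\ge|X|$. Let $X$ and $X'$ be maximizers for $A$ and $A'$. Since $g_\varepsilon$ is supermodular,
$$\Phi_\varepsilon(A)+\Phi_\varepsilon(A')\le g_\varepsilon(X\cup X')+g_\varepsilon(X\cap X')\le\Phi_\varepsilon(A\cup A')+\Phi_\varepsilon(A\cap A').\qquad\blacksquare$$

## III. Parametric Approach

We sort the clients by the lengths of their shortest augmenting paths and treat each dyadic range of lengths with its own value of $\varepsilon$. Sections III-A and III-B concern one arbitrary state. Probability enters through the arrival order only in Section III-C.

### A. Observations

Fix a state $(A,\mu)$. Put $L_0=C$ and, for $j\ge0$,
$$A_j=A\cap L_j,\qquad F_j=\operatorname{cl}(\mu(A_j)),\qquad L_{j+1}=\{c\in C:P_c\subseteq F_j\}.$$
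By induction, $L_0\supseteq L_1\supseteq\cdots$. The *depth* of a client is $d(c)=\sup\{j:c\in L_j\}$. It is defined for arrived and waiting clients alike.

**Lemma III.1 (basic properties).** *In every state the following hold.*

*(a) A client has an augmenting path exactly when its depth is finite, and then the shortest one has length $d(c)$.*

*(b) Augmenting along a shortest path from a waiting client $c$ gives an assignment of $A+c$.*

*(c) For $U\subseteq A$ and $X\subseteq L_{j+1}$,*
$$f(U\cup X)\le f(U)+|A_j\setminus U|.\tag{1}$$

Parts (a) and (b) are the usual facts about shortest paths in matroid intersection [13]. A proof of all three parts is in Appendix A.

**Proposition III.2.** *The depths of the waiting clients sum to at most $|A|$.*

*Proof.* Feasibility and (1) with $U=\emptyset$ give $|L_{j+1}|\le f(L_{j+1})\le|A_j|$. Hence $|L_{j+1}\setminus A|\le|A_j|-|A_{j+1}|$. Sum over $j\ge0$. ∎

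So SAP always finds a path, and its length is less than $n$. The proposition also bounds the expected cost of step $t$ by $n\,\mathbb Eq_t$, so that $\mathbb ER\le n\Gamma$. This is the random-order argument of [2]. Our aim is to replace its linear dependence on $\Gamma$ by a logarithmic one.

**Example III.3.** Take six servers and six clients with
$$\begin{aligned}&P_1=\{s_1,s_2\},&&P_2=\{s_2,s_3\},&&P_3=\{s_3,s_4\},\\&P_4=\{s_1\},&&P_5=\{s_3,s_5\},&&P_6=\{s_4,s_5,s_6\}.\end{aligned}$$
Let $A=\{1,2,3\}$ and $\mu(i)=s_i$. Then $L_1=\{1,2,4\}$, $L_2=\{1,4\}$ and $L_3=\{4\}$. Client 4 has depth 3, and the other waiting clients have depth 0.

For $0<\varepsilon\le1$ we have $\Phi_\varepsilon(A)=\max\{0,3\varepsilon-1\}$ and $\Phi_\varepsilon(A+4)=4\varepsilon$. The arrival of client 4 therefore raises the potential by at least one when $\varepsilon\ge1/4$.

Let $\mathcal M$ be the set of powers of two $m\ge1$ with $4m\le n$. Then $|\mathcal M|\le\log n$ and $\sum_{m\in\mathcal M}4m\le2n$. Call a client *$m$-deep* if its depth is at least $4m$, and let $N_m$ be the number of clients that are $m$-deep when they arrive. If $m$ is a power of two and $4m\le d<8m$, then $d\le3+4+8+\dots+4m$. Hence SAP satisfies
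$$R\le3n+\sum_{m\in\mathcal M}4mN_m.\tag{2}$$

### B. Supermodular Potential

Fix a real $\kappa\ge1$ and an $m\in\mathcal M$ with $m\ge\kappa$. Put $\varepsilon=\kappa/m\le1$, and write $g=g_\varepsilon$ and $\Phi=\Phi_\varepsilon$. For the current state define
$$V_m=|A_m\setminus A_{2m}|,\qquad \eta_m=\frac{V_m}{2m(2^\kappa-1)}.$$
The sets $A_m\setminus A_{2m}$ are disjoint for different $m\in\mathcal M$, so
$$\sum_{m\in\mathcal M}V_m\le n.\tag{3}$$

The next lemma says that deep clients, taken together, raise $\Phi$ by their number, up to an error that is exponentially small in $\kappa$. The geometric decay in its proof is the expansion argument of [4], [5].

**Lemma III.4.** *Every set $S$ of $m$-deep waiting clients satisfies*
$$\Phi(A\cup S)-\Phi(A)\ge|S|-\eta_m.$$

*Proof.* Let $U\subseteq A$ attain $\Phi(A)$, and put $a_j=|A_j\setminus U|$. Applying (1) with $X=A_{j+1}$ gives
$$g(U\cup A_{j+1})\ge g(U)+(1+\varepsilon)a_{j+1}-a_j .$$
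Since $U$ is a maximizer, $a_j\ge(1+\varepsilon)a_{j+1}$ for all $j$.

As $1+\varepsilon\ge2^\varepsilon$ for $\varepsilon\in[0,1]$, it follows that $a_m\ge2^\kappa a_{2m}$. We also have $a_m-a_{2m}\le V_m$. Therefore $a_{2m}\le V_m/(2^\kappa-1)$. The $2m$ differences $a_j-a_{j+1}$ with $2m\le j<4m$ sum to at most $a_{2m}$, so one of them is at most $\eta_m$. Fix such an index $j$.

We have $S\subseteq L_{4m}\subseteq L_{j+1}$, and $S$ is disjoint from $A$. Applying (1) with $X=A_{j+1}\cup S$ gives
$$\begin{aligned}\Phi(A\cup S)&\ge g(U)+(1+\varepsilon)(a_{j+1}+|S|)-a_j\\&\ge\Phi(A)+|S|-(a_j-a_{j+1}).\qquad\blacksquare\end{aligned}$$

Lemma III.4 does not say that most deep clients raise $\Phi$ individually. They may share an element that none of them pays for alone. To obtain a statement about single arrivals, let $T$ be a uniformly random subset of $C$ and define
$$\Psi(A)=\mathbb E_T\,\Phi(A\cup T).$$
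This is the multilinear extension [14] of $\Phi$, evaluated with weight 1 on $A$ and weight $1/2$ elsewhere. It depends only on the set $A$, is nondecreasing, and takes values in $[0,\varepsilon n]$. It is used only in the analysis.

**Definition III.5.** An $m$-deep waiting client $c$ is *$m$-exceptional* if $\Psi(A+c)-\Psi(A)<1/4$.

**Theorem III.6.** *In every state, at most $4\eta_m$ clients are $m$-exceptional.*

*Proof.* Let $c$ be a waiting client. Toggling the membership of $c$ preserves the distribution of $T$, so
$$\begin{aligned}\Psi(A+c)-\Psi(A)&=\mathbb E\big[\mathbf 1_{c\notin T}\big(\Phi((A\cup T)+c)-\Phi(A\cup T)\big)\big]\\&=\mathbb E\big[\mathbf 1_{c\in T}\big(\Phi(A\cup T)-\Phi((A\cup T)-c)\big)\big].\end{aligned}\tag{4}$$

Let $S$ be the set of $m$-exceptional clients. Fix $T$ and add the members of $S\cap T$ to $A$ one at a time. Each member $c$ is added to a subset of $(A\cup T)-c$. By supermodularity, its increment is at most $\Phi(A\cup T)-\Phi((A\cup T)-c)$. Together with Lemma III.4, this gives
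$$\begin{aligned}\sum_{c\in S\cap T}\big(\Phi(A\cup T)-\Phi((A\cup T)-c)\big)&\ge\Phi(A\cup(S\cap T))-\Phi(A)\\&\ge|S\cap T|-\eta_m .\end{aligned}$$

Take expectations and use (4). The definition of $S$ yields
$$\frac{|S|}4\ge\sum_{c\in S}\big(\Psi(A+c)-\Psi(A)\big)\ge\frac{|S|}2-\eta_m .$$
Hence $|S|\le4\eta_m$. ∎

### C. Upper Bound

**Theorem III.7.** *For every feasible instance and every arrival process, in the standard or the malicious setting, SAP satisfies*
$$\mathbb ER\le27\,n\log n\cdot\log\Big(2+\frac{\Gamma}{\log n}\Big).$$
*If $\sum_tq_t\le\Gamma_0$ always holds, then for each $\theta\in(0,1)$, with probability at least $1-\theta$,*
$$R\le35\,n\log n\cdot\log\Big(2+\frac{\Gamma_0}{\log n}\Big)+2n\ln\frac1\theta .$$

*Proof.* Take $\kappa=\log(2+\Gamma/\log n)$. Then $\kappa\ge1$ and $2^\kappa-1\ge\Gamma/\log n$.

If $m<\kappa$, then $4mN_m\le4\kappa n$. Now let $m\ge\kappa$. Each $m$-deep arrival that is not $m$-exceptional raises the corresponding potential $\Psi$ by at least $1/4$. No step lowers $\Psi$, and a change of assignment does not affect it. There are therefore at most $4\varepsilon n=4\kappa n/m$ such arrivals. Define
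$$W_t=\sum_{m\in\mathcal M,\ m\ge\kappa}4m\cdot\mathbf 1[\,c_t\text{ is }m\text{-exceptional before step }t\,].$$
By (2),
$$R\le3n+16\kappa n\log n+\sum_{t=1}^nW_t.\tag{5}$$

The sets of exceptional clients before step $t$ are determined by $\mathcal F_{t-1}$. By Theorem III.6 and (3),
$$\mathbb E[W_t\mid\mathcal F_{t-1}]\le q_t\sum_{m\in\mathcal M,\ m\ge\kappa}16m\,\eta_m\le\frac{8nq_t}{2^\kappa-1}.\tag{6}$$
Thus $\mathbb E\sum_tW_t\le8n\log n$. Substituting in (5) proves the first bound.

For the second bound, define $\kappa$ with $\Gamma_0$ in place of $\Gamma$. We have $0\le W_t\le2n$, and $e^x\le1+2x$ on $[0,1]$. So (6) gives
$$\mathbb E\big[e^{W_t/(2n)}\mid\mathcal F_{t-1}\big]\le\exp\!\Big(\frac{8q_t}{2^\kappa-1}\Big).$$
It follows that $\exp\big(\sum_tW_t/(2n)-8\sum_tq_t/(2^\kappa-1)\big)$ has mean at most one. By Markov's inequality, with probability at least $1-\theta$,
$$\sum_tW_t\le16n\log n+2n\ln\frac1\theta .$$
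Substitute this in (5). ∎

### D. Lower Bound

Following [9], call an adversary *$\sigma$-smooth* if $q_t\le1/(\sigma(n-t+1))$ always holds. The value $\sigma=1$ forces the uniform order, and $\sigma=1/n$ allows every order.

**Theorem III.8.** *Let $n$ be sufficiently large, and let $k$ be an integer with $1\le k\le(\log n)/20$. There are a feasible bipartite instance with $n$ clients and a $2^{-8k-12}$-smooth malicious adversary against which every algorithm makes at least $kn\log n/400$ replacements, with probability one.*

The proof is in Appendix B. As in [7], the instance is the incidence graph of a cycle with chords at many scales. We choose the chords so that neighborhoods at each scale are trees with boundedly many branch points. The adversary can then make a $2^{-O(k)}$ fraction of the waiting clients deep at the same time, and draw the next client at random from among them.

## IV. Related Problems

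Theorem III.7 reduces the analysis of an arrival model to an estimate of its guessing number. All upper bounds below hold for SAP on every feasible instance, in both settings.

### A. Smoothed Adversaries

**Corollary IV.1.** *For $1/n\le\sigma\le1$, the worst-case expected recourse against $\sigma$-smooth malicious adversaries is*
$$\Theta\big(n\log n\log(2/\sigma)\big).$$
*For $H_n\le\Gamma_0\le n$, the worst-case expected recourse against malicious adversaries with guessing number at most $\Gamma_0$ is*
$$\Theta\big(n\log n\log(2+\Gamma_0/\log n)\big).$$

*Proof.* A $\sigma$-smooth adversary has $\sum_tq_t\le H_n/\sigma$. So Theorem III.7 gives both upper bounds.

For $\sigma>2^{-20}$, the first lower bound follows from the one for the uniform order [2]. Otherwise apply Theorem III.8 with
$$k=\min\Big\{\Big\lfloor\frac{\log(1/\sigma)-12}{8}\Big\rfloor,\Big\lfloor\frac{\log n}{20}\Big\rfloor\Big\}=\Theta(\log(2/\sigma)).$$
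The second lower bound is the case $\sigma=H_n/\Gamma_0$ of the first. ∎

The upper bound also tolerates corruptions. If the adversary may choose the arrival outright in $w$ of the steps, then $\Gamma\le H_n/\sigma+w$.

### B. Noisy Arrival Times

An adversary picks a nominal time $\tau_c\in[0,1]$ for each client. The client actually arrives at time $\tau_c+s\xi_c$, where $s>0$ and the $\xi_c$ are independent standard exponential or standard Laplace variables. Choices of assignment may depend on past arrivals and their times.

**Corollary IV.2.** *In this model,*
$$\mathbb ER=O\Big(n\log n\,\log\Big(2+\frac1{s\log n}\Big)\Big).$$
*In particular, $\mathbb ER=O(n\log n)$ when $s\ge1/\log n$.*

*Proof.* Let $T_1<\dots<T_n$ be the arrival times, and include $T_1,\dots,T_t$ in $\mathcal F_t$. Each client's arrival time has a hazard rate $h_c\le1/s$. For $t\ge2$, given $\mathcal F_{t-1}$, the times of the waiting clients are independent and conditioned only on exceeding $T_{t-1}$. Hence, for a waiting client $c$,
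$$\begin{aligned}\Pr[c_t=c\mid\mathcal F_{t-1}]&=\int_{T_{t-1}}^\infty h_c(x)\Pr[T_t>x\mid\mathcal F_{t-1}]\,dx\\&\le\frac1s\,\mathbb E[T_t-T_{t-1}\mid\mathcal F_{t-1}].\end{aligned}$$
So $\Gamma\le1+\mathbb E[T_n-T_1]/s$. Each $|\xi_c|$ is standard exponential, which gives $\mathbb E[T_n-T_1]\le1+2sH_n$. Therefore $\Gamma\le1+1/s+2H_n$. ∎

### C. Ranking Models

In the Mallows model with parameter $\varphi\in(0,1]$, the $i$th waiting client of a fixed reference order comes next with probability proportional to $\varphi^{i-1}$. In the Plackett–Luce model, a waiting client $c$ comes next with probability proportional to a fixed weight $w_c$. The latter describes clients with exponential clocks of different rates.

**Corollary IV.3.** *For a Mallows order,*
$$\mathbb ER=O\Big(n\log n\,\log\Big(2+\frac{(1-\varphi)n}{\log n}\Big)\Big).$$
*For a Plackett–Luce order with weights in $[1,W]$,*
$$\mathbb ER=O\big(n\log n\,\log(2+\log W)\big).$$

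*Proof.* In the Mallows model with $r$ clients waiting,
$$q_t=\Big(\sum_{i<r}\varphi^i\Big)^{-1}\le(1-\varphi)+\frac1r .$$
Hence $\Gamma\le(1-\varphi)n+H_n$.

In the Plackett–Luce model, group the clients into classes by $\lfloor\log w_c\rfloor$. Let $r_t$ be the number of waiting members of the class of $c_t$ just before step $t$. Every waiting member of the heaviest nonempty class comes next with probability at least $q_t/2$. Thus $q_t\le2\,\mathbb E[1/r_t\mid\mathcal F_{t-1}]$. Each class contributes at most $H_n$ to $\sum_t1/r_t$, so $\Gamma\le2H_n(1+\log W)$. ∎

### D. Matroid Partitioning

Suppose that the $n$ elements of a matroid arrive online and must be kept in $b$ independent color classes, and that such a coloring exists. An example is keeping the edges of a graph in $b$ forests. As observed in [5], this is our problem on the direct sum of $b$ copies of the matroid, where each element accepts its $b$ copies. A replacement is a recoloring. Theorem III.7 gives $O(n\log n)$ expected recolorings in a random order, for every $b$, and the corollaries above apply as well.

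## V. Batched Arrivals

Lemma III.4 also has a deterministic consequence. Suppose that the clients come in $B$ adversarial batches, and that a maximum assignment is required after each batch. Feasibility is not assumed.

**Algorithm 1 (Least Depth First).** For each batch:

1. Among the clients of the batch that are not yet assigned, pick one of least depth.
2. If its depth is finite, augment along a shortest path from it, and return to step 1 if any client of the batch remains.
3. Otherwise discard the remaining clients of the batch.

If $d(c)=\infty$, the sets $A_j$ stabilize, and (1) gives $f(A_j+c)\le|A_j|$ for large $j$. So $A+c$ has no assignment. The sets of clients that have an assignment form a matroid, by Rado's theorem [13]. Hence the algorithm maintains a maximum assignment.

**Theorem V.1.** *Algorithm 1 makes at most $9n\log n\log(1+B)$ replacements, even if an adversary changes the assignment between batches. Against such an adversary, every algorithm needs $\Omega(n\log n\log B)$ replacements when $\log^2n\le B\le n$.*

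*Proof.* Deleting the discarded clients leaves a feasible instance with the same run, so assume that there are none. Take $\kappa=\log(1+B)$, and fix $m\in\mathcal M$ with $m\ge\kappa$.

Let $S_b$ be the set of clients of batch $b$ that are $m$-deep when inserted. Just before the first of them is inserted, it has least depth in its batch. So all members of $S_b$ are $m$-deep in that state. Apply Lemma III.4 there, with $\eta_m\le n/(2mB)$.

The set $A\cup S_b$ is contained in the arrived set of every later batch. The increments of $\Phi$ therefore sum to at most $\kappa n/m$, and
$$N_m\le\Big(\kappa+\frac12\Big)\frac nm .$$
This inequality is trivial for $m<\kappa$. Now (2) gives $R\le3n+(4\kappa+2)n\log n\le9\kappa n\log n$.

The lower bound is proved at the end of Appendix B. ∎

An online algorithm that sees the next $w$ arrivals can run Algorithm 1 on batches of size $w$ and reserve places for the clients yet to come. Its recourse is $O(n\log n\log(2+n/w))$.

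## VI. Conclusion

The recourse of SAP grows at most logarithmically with the predictability of the arrival order. The underlying fact is deterministic: in any state, all but a few deep clients raise an averaged supermodular potential by a constant. This gives the $O(n\log n)$ bound for all orders with $\Gamma=O(\log n)$, and it determines the recourse in the malicious setting up to a constant factor for every $\Gamma$.

Our results leave open the optimal dependence on $\Gamma$ in the standard setting. It would also be interesting to know whether a randomized algorithm can make the set of exceptional clients unpredictable to an oblivious adversary, and so obtain a similar saving for a fixed order.

## Appendix A: Proof of Lemma III.1

*(a)* Consider any path $(v_\ell,e_\ell,\dots,v_0,e_0)$. We show by induction that $d(v_i)\le i$. Since $e_0\notin F_0$, we have $v_0\notin L_1$. Suppose $v_{i-1}\notin L_i$. Then $\operatorname{supp}(e_i)$ contains the element $\mu(v_{i-1})$, which is outside $\mu(A_i)$. So $e_i\notin F_i$ and $v_i\notin L_{i+1}$.

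Conversely, let $d(c)=i<\infty$ and choose $e\in P_c\setminus F_i$. If $i=0$, then $(c,e)$ is a path. Otherwise $e\in F_{i-1}$, so $\operatorname{supp}(e)$ lies in $\mu(A_{i-1})$ but not in $\mu(A_i)$. It therefore contains $\mu(c')$ for an arrived client $c'$ of depth $i-1$. Induction gives a path of length $i$ from $c$.

*(b)* On a shortest path from $c=v_\ell$ we have $d(v_i)=i$, since otherwise the tail from $v_i$ could be shortened. In particular, the clients on the path are distinct. Let $\mu'$ be the new map. We claim that, for $j=\ell,\dots,0$,
$$\operatorname{cl}(\mu'(A_j+c))\supseteq F_j\cup\{e_j\}.$$

For $j=\ell$ this holds because $\mu'$ agrees with $\mu$ on $A_\ell$. Let $j<\ell$, and denote the left side by $K$. By induction, $K$ contains $F_{j+1}$ and $e_{j+1}$. The clients of $A_j\setminus A_{j+1}$ other than $v_j$ keep their elements, so $K\supseteq\mu(A_j-v_j)$.

Since $v_{j+1}\in L_{j+1}$, the set $\operatorname{supp}(e_{j+1})$ lies in $\mu(A_j)$. It also contains $\mu(v_j)$. The exchange property then gives $\mu(v_j)\in K$. Finally, $e_j=\mu'(v_j)\in K$, which proves the claim.

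For $j=0$, the claim shows that $\mu'(A+c)$ has rank at least $|A|+1$. So $\mu'$ is injective and its image is independent.

*(c)* Every element accepted by a client of $X$ is spanned by $\mu(A_j)$. The elements of $\mu(A_j\cap U)$ are accepted by clients of $U$. Hence all elements accepted by $U\cup X$ are spanned by those accepted by $U$ together with $\mu(A_j\setminus U)$. ∎

## Appendix B: Proofs of the Lower Bounds

The reduction from a cycle with chords, and the idea of covering a forest of servers, are from [7]. The greedy choice of chords follows the Erdős–Sachs method [15].

### The graph

Let $N=2^p$ be the largest power of two with $3N/2\le n$, so that $N>n/3$. Put
$$D=4^{4k+2},\qquad I=p-8k-6,\qquad n_i=\frac N{2^{i+1}},\qquad r_i=k2^i .$$
Then $n_i\ge2D$ for $0\le i\le I$. For large $n$ we have $I+1\ge p/2$ and $p\ge(\log n)/2$.

Consider the cycle on $\{0,\dots,N-1\}$ together with any matching of chords whose ends are multiples of $2^i$. We use the following fact.

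$(\ast)$ *At most $D$ multiples of $2^i$ lie within distance $4r_i$ of any vertex.*

Indeed, a shortest path first reaches a multiple of $2^i$, in at most two ways. It then traverses at most $4k$ arcs of length $2^i$, each in one of two directions. Before the first arc and after each arc it may take one chord. This gives at most $4\sum_{j\le4k}4^j\le D$ endpoints.

Let $G_{I+1}$ be the cycle. For $i=I,\dots,0$, obtain $G_i$ from $G_{i+1}$ as follows. While two odd multiples of $2^i$ carry no chord and have distance at least $4r_i$ in the current graph, join them by a chord. Let $K_i$ be the set of chords added.

The original cycle has length $N>4r_I$, and each new chord closes only cycles longer than $4r_i$. So $G_i$ has girth greater than $4r_i$. There are $n_i$ odd multiples of $2^i$, and by $(\ast)$ at most $D$ of them remain unused. Hence
$$n_i/4\le|K_i|\le n_i/2 .$$

For $e\in K_i$, let $Z(e)$ be the set of vertices within distance $r_i$ of an end of $e$ in $G_i$. It induces a tree in $G_i$, since otherwise $G_i$ would have a cycle of length at most $2r_i+2\le4r_i$. By $(\ast)$, a vertex lies in at most $D$ of the sets $Z(e)$, $e\in K_i$. Also, each of these sets meets at most $2D$ of them, itself included.

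### The instance

The servers are the edges of $G_0$. Each vertex is a client that accepts its incident edges. Each chord has a client that accepts only that chord. This gives at most $3N/2$ clients, and we add clients with private servers to reach $n$. The instance is feasible: every chord client takes its chord, and every vertex takes the next edge of the cycle.

Call $e\in K_i$ *clean* if all vertices of $Z(e)$ have arrived, and so have the clients of all chords in $K_0\cup\dots\cup K_{i-1}$ with an end in $Z(e)$.

**Lemma B.1.** *Let $X\subseteq K_i$ consist of clean chords whose clients are waiting and whose sets $Z(e)$ are pairwise disjoint. There is an assignment of the arrived clients in which the client of every $e\in X$ has depth at least $r_i$.*

*Proof.* Root the tree on each $Z(e)$, and give each of its edges to its child endpoint. Add the other arrived clients one at a time by augmenting paths, which exist by Proposition III.2. A covered server stays covered. So all tree edges are covered in the resulting assignment.

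Consider a shortest augmenting path from the client of $e\in X$. It cannot pass through an arrived chord client, which has no other server. The displaced clients are therefore vertices. The first is an end of $e$, and consecutive ones are adjacent in $G_0$.

At a vertex of $Z(e)$, every edge outside $G_i$ is held by its chord client, because $e$ is clean. At a vertex whose distance from $e$ is less than $r_i$, every edge of $G_i$ is a tree edge and so is covered. The path must therefore follow edges of $G_i$ until it reaches distance $r_i$. ∎

### Proof of Theorem III.8

The adversary runs phases $i=0,\dots,I$. In phase $i$, every client other than those of $K_i\cup\dots\cup K_I$ is called *old*.

1. While more than $n_i/(16D)$ old clients are waiting, a uniformly random one of them arrives.
2. The following is then repeated $n_i/16$ times. Choose a maximal set $X\subseteq K_i$ of clean waiting chords with pairwise disjoint sets $Z(e)$. Install the assignment of Lemma B.1, and let the client of a uniformly random member of $X$ arrive.

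After phase $I$, the remaining clients arrive in a uniformly random order.

Each waiting old client prevents at most $2D$ chords of $K_i$ from being clean. After part 1, at least $n_i/4-n_i/8=n_i/8$ chords of $K_i$ are therefore clean. At least $n_i/16$ of them are waiting throughout part 2. By maximality, $|X|\ge n_i/(32D)$.

In phase 0, at most $n<6n_0$ clients are waiting. In phase $i\ge1$, the number is at most
$$\frac{n_{i-1}}{16D}+\sum_{j\ge i-1}|K_j|\le3n_i .$$
Each arrival in phase $i$ is uniform on a set of at least $n_i/(32D)$ clients. So the adversary is $\sigma$-smooth for $\sigma=1/(192D)\ge2^{-8k-12}$.

The symmetric difference between the installed matching and the algorithm's next matching contains an augmenting path from the new client. Each arrival in part 2 thus costs at least $r_i$ replacements, and each phase costs at least $n_ir_i/16=kN/32$. The total is at least
$$\frac{kNp}{64}\ge\frac{kn\log n}{400}.\qquad\blacksquare$$

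### Lower bound in Theorem V.1

Use the same instance. In phase $i$, reveal all waiting old clients as one batch. Every chord of $K_i$ is then clean.

Color $K_i$ greedily with at most $2D$ colors so that chords of the same color have disjoint sets $Z(e)$. Reveal each color class $X$ as a batch, after installing the assignment of Lemma B.1. The symmetric difference of the old and new matchings contains $|X|$ disjoint augmenting paths, each of length at least $r_i$. So the phase costs at least $|K_i|r_i\ge kN/8$.

There are at most $(2D+1)(I+1)\le2^{8k+6}\log n$ batches, and the total cost is $\Omega(kn\log n)$. For large $n$ and $\log^2n\le B\le n$, we can choose $k=\Theta(\log B)$ so that this number of batches is at most $B$. ∎
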